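# On the classification of reflective hyperbolic lattices of rank three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of Nikulin's classification of the elementary hyperbolic lattices of rank three which are reflective of elliptic or parabolic type. For a square-free determinant, the Gauss–Bonnet formula shows that this property is equivalent to one inequality between an area and a number of factorizations of the determinant. We solve the inequality by hand. Narrow places of polygons, class numbers of quadratic fields, Vinberg's algorithm and computer calculations are not used.

## 0. Introduction

Let $S$ be an integral lattice of signature $(1,2)$ with square-free determinant $d$. The group $G=O^+(S)$ acts on the hyperbolic plane $\mathcal L$ of $S$. Let $W\subset G$ be generated by all reflections, let $\mathcal M$ be a fundamental polygon of $W$, and let $A$ be its stabilizer, so that $G=W\rtimes A$.

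The lattice is *elliptically reflective* if $A$ is finite. It is *parabolically reflective* if $A$ is infinite and a subgroup of finite index in $A$ fixes a non-zero isotropic vector of $S$. The lattice is *main* unless it is odd and $d$ is even. We write $h$ for the number of conjugacy classes of central symmetries in $A$.

Nikulin [N2], [N3] proved that exactly 122 main and 38 non-main lattices are elliptically or parabolically reflective. His proof bounds the narrow places of $\mathcal M$ and enumerates about 590000 Gram matrices. It then computes $h$ from class numbers for all $d\le 100000$ and applies Vinberg's algorithm to 282 lattices. Allcock [A] simplified the geometry and treated arbitrary determinants, again by a computer search through several hundred thousand matrices. The classifications over quadratic rings [Ma], [Mc] follow the same plan.

We work with the surface $\mathcal L/G$ instead of the polygon. Its area is classical, and its right angles can be counted with Legendre symbols. The Gauss–Bonnet formula then gives $2\chi-h$, where $\chi$ is the Euler characteristic of the surface. The sign of this number decides reflectivity, so $\chi$ and $h$ need not be found separately.

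Several ingredients come from earlier work.

- The role of $h$ is Nikulin's observation.
- The description of a lattice from one corner occurs in [N3, Sect. 5.1] and in Allcock's corner symbols.
- Related quotient surfaces are studied through areas and class numbers in [O], [LMR], [PS], and finite subgroups of maximal arithmetic groups in [CF].
- Our factorizations resemble those of Rédei and Reichardt [RR]. Expanding such a count in Jacobi symbols is a device used in [HB], [FK].

In Sect. 1 we formulate the criterion and the classification. In Sect. 2 we prove the criterion. In Sect. 3 we obtain a short formula for the number of factorizations, and in Sect. 4 we use it to find the list.

## 1. Classification of reflective lattices of rank 3: formulations

### 1.1. Invariants

Let $e$ be the odd part of $d$ and $t$ the number of primes dividing $e$. There are three kinds of lattices:

- kind I: $d=e$ (then $S$ is odd);
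- kind II: $d=2e$ and $S$ is even;
- kind III: $d=2e$ and $S$ is odd.

The main lattices are those of kinds I and II.

Put $\epsilon_p=1$ if $S\otimes\mathbb Q_p$ is isotropic, and $\epsilon_p=-1$ otherwise. For $k\mid e$ put $\epsilon(k)=\prod_{p\mid k}\epsilon_p$. Hilbert reciprocity gives $\epsilon_2=\epsilon(e)$.

We shall see that $S$ is determined by its kind, by $e$ and by $\epsilon=(\epsilon_p)_{p\mid e}$, and that $\epsilon(e)=1$ for kind II. The invariant $\eta$ of [N2] is given by $(-1)^{\eta_p}=\epsilon_p\left(\frac{-d/p}{p}\right)$.

For $n=e$ or $2e$, let $\nu(n)$ be the number of ordered factorizations $n=abc$ into positive integers such that, for all odd primes $p\mid n$,

$$
\epsilon_p=\Big(\frac{-bc}{p}\Big)\ \text{ if } p\mid a,\qquad
\epsilon_p=\Big(\frac{ac}{p}\Big)\ \text{ if } p\mid b,\qquad
\epsilon_p=\Big(\frac{ab}{p}\Big)\ \text{ if } p\mid c. \tag{1.1.1}
$$

These conditions say that the form $\langle a,-b,-c\rangle$ has the signs $\epsilon$. Put

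$$
g=\nu(e),\qquad f=\nu(e)+\nu(2e),\qquad \Pi=\prod_{p\mid e}\frac{p+\epsilon_p}{2}.
$$

Finally, put $\kappa=1$ if all $\epsilon_p=1$, and $\kappa=0$ otherwise. By the Hasse–Minkowski theorem, $\kappa=1$ exactly when $S$ represents zero.

### 1.2. The criterion and the list

Define $\delta$ as follows.

| kind | $\epsilon(e)$ | $\delta$ |
|---|---|---|
| I | $-1$ | $(3f-\Pi)/12$ |
| I or III | $1$ | $(f+4\kappa-\Pi)/4$ |
| II | $1$ | $(3g+6\kappa-\Pi)/6$ |
| III | $-1$ | $(f+2g-\Pi)/4$ |

**Theorem 1.2.1.** *The lattice $S$ is never parabolically reflective. It is elliptically reflective if and only if $\delta>0$. In that case $h=2-\lceil\delta\rceil\in\{0,1\}$ and $A$ has order $h+1$.*

**Theorem 1.2.2** (Nikulin). *The elliptically or parabolically reflective hyperbolic lattices of rank 3 with square-free determinant are the 122 main and 38 non-main lattices of Table 1. All of them are of elliptic type.*

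**Table 1.** Each string of signs $\epsilon_p$, written in increasing order of $p$, is followed by the values of $e$. A star means $h=1$; otherwise $h=0$.

*Kind I with $\epsilon(e)=-1$ (76 lattices).*

- $(-)$: 3, 5, 7\*, 11, 13\*, 19\*, 23\*, 29\*.
- $(-+)$: 15, 21, 33\*, 35, 39, 51\*, 55\*, 57\*, 65\*, 69, 87\*, 91\*, 93\*, 95\*, 111\*, 141\*, 155\*, 205\*, 219, 291\*.
- $(+-)$: 15, 21, 33\*, 35, 39\*, 51, 55\*, 77, 85\*.
- $(---)$: 105, 165, 195, 231, 255, 273\*, 285, 345, 357\*, 385\*, 399, 429\*, 435, 455\*, 465\*, 483\*, 615\*, 645\*, 651\*, 795\*.
- $(-++)$: 105, 165, 195\*, 231\*, 255\*, 273\*, 285\*, 357\*, 435\*.
- $(+-+)$: 105, 165\*, 195. $(++-)$: 105\*, 165\*.
- $(---+)$: 1155, 1365\*. $(--+-)$: 1155. $(-+--)$: 1155\*, 1365\*.

*Kinds I and III with $\epsilon(e)=1$ (21 lattices of each kind).*

- $e=1$. $(+)$: 3, 5, 7, 11\*, 13\*, 17.
- $(--)$: 15, 21, 33, 35\*, 39\*, 51\*, 57\*. $(++)$: 15, 21\*, 33\*.
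- $(--+)$: 105, 165\*. $(-+-)$: 105. $(+--)$: 105\*.

*Kind II (25 lattices).*

- $e=1$. $(+)$: 3, 5, 7, 11\*, 13, 17\*, 19\*.
- $(--)$: 15, 21\*, 33\*, 35\*, 51\*, 65\*, 85\*. $(++)$: 15\*, 21, 33\*, 39, 55\*.
- $(--+)$: 105\*, 165, 285\*. $(-+-)$: 105, 195\*.

*Kind III with $\epsilon(e)=-1$ (17 lattices).*

- $(-)$: 3, 5\*, 7\*, 11\*.
- $(-+)$: 15, 21\*, 33\*, 35\*, 39, 69\*. $(+-)$: 15, 21, 35\*.
- $(---)$: 105, 195\*, 285\*. $(-++)$: 105\*.

A lattice is *elementary* if its discriminant group has square-free exponent. It is *primitive* if its inner products have no common factor. We write $K(m)$ for $K$ with its form multiplied by $m$.

**Corollary 1.2.3** (Nikulin). *The primitive elementary hyperbolic lattices of rank 3 which are elliptically or parabolically reflective are the lattices $(S^*\cap m^{-1}S)(m)$, where $S$ is in Table 1 and $m\mid\det S$.*

## 2. The quotient of the hyperbolic plane by $O^+(S)$

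### 2.1. Classical results on ternary lattices

Besides the theory of rational quadratic forms [Se], we use three classical results.

**(a)** The signature, the parity and the discriminant bilinear form of a lattice determine its genus [N1, Sect. 1.16]. An indefinite genus of rank 3 with square-free determinant contains one class [CS, Ch. 15, Theorem 21].

**(b)** Let $L$ be an even lattice of signature $(1,2)$ and determinant $2N$, with $N$ square-free. The even Clifford algebra $\mathcal O$ of the form $x^2/2$ is an Eichler order of reduced discriminant $N$ in an indefinite quaternion algebra $B$. This algebra is ramified exactly at the primes where $L$ is anisotropic, and these primes divide $N$. Under $SO(L\otimes\mathbb Q)=B^*/\mathbb Q^*$, the group $SO(L)$ is the image of the normalizer of $\mathcal O$ [Vo, Chs. 22–24].

**(c)** (Eichler.) For this order, the image of the group of units of norm 1 has coarea $\frac\pi3\prod_{p\mid N}(p+\epsilon_p)$. It has index 2 in the image of $\mathcal O^*$. The latter has index $\prod_{p\mid N}2$ in the image of the normalizer [Vo, Chs. 28, 39].

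For $p\mid e$, write $S\otimes\mathbb Z_p=\langle\theta p\rangle\oplus K$ with $K$ unimodular. This form is isotropic exactly when $-\det K$ is a square, so $\epsilon_p=\left(\frac{-\theta d/p}{p}\right)$. Thus $d$ and $\epsilon$ determine the discriminant bilinear form, whose 2-part has order at most 2. By (a), *the kind, $e$ and $\epsilon$ determine $S$.*

Since $-1$ acts trivially on lines, (b) and (c) give

$$
\operatorname{area}\big(\mathcal L/O^+(L)\big)=\frac\pi6\prod_{p\mid N}\frac{p+\epsilon_p}{2}. \tag{2.1.1}
$$

We also note the following consequence of the formula for the Hilbert symbol $(-u_1u_2,-u_1u_3)_2$. For 2-adic units $u_i$,

$$
\langle u_1,u_2,u_3\rangle\text{ is anisotropic over }\mathbb Q_2\iff u_1\equiv u_2\equiv u_3 \pmod 4. \tag{2.1.2}
$$

### 2.2. The area

Put $X=\mathcal L/G$.

**Lemma 2.2.1.** *The number $\operatorname{area}(X)/\pi$ equals $(2+\epsilon(e))\Pi/12$ for kind I, $\Pi/6$ for kind II, and $\Pi/4$ for kind III. For kind II one has $\epsilon(e)=1$.*

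*Proof.* For kind II, apply (b) and (2.1.1) with $L=S$ and $N=e$.

For kind I, let $L$ be the even sublattice of $S$. It has determinant $4e$. The alternating form on $L/2L$ has a radical of odd dimension, so the 2-part of $L^*/L$ is cyclic of order 4. Hence $S$ is the only integral overlattice of $L$ of index 2, and $O(S)=O(L)$. Apply (2.1.1) with $N=2e$.

For kind III, we have $S\otimes\mathbb Z_2\cong\langle u_1,u_2,2u_3\rangle$ with units $u_i$. So the even sublattice is $S'(2)$, where $S'$ has kind I and the same $e$ and $\epsilon$. The odd overlattices of $S'(2)$ of index 2 are obtained by adjoining $v/2$, where $v\in S'/2S'$ and $v^2\equiv2\pmod4$ in $S'$. Diagonalizing $S'\otimes\mathbb Z_2$ and using (2.1.2), we find three such classes if $\epsilon(e)=-1$ and one otherwise.

These overlattices are isomorphic by Sect. 2.1, and isomorphisms preserve the even sublattice. So $O(S')$ permutes them transitively, and $O(S)$ has index 3 or 1 in it, respectively. Both cases give $\Pi/4$. ∎

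### 2.3. Cusps and rotations

**Lemma 2.3.1.** *The group $G$ has $\kappa$ orbits of cusps, and the stabilizer of a cusp is generated by two reflections. In particular, $S$ is not parabolically reflective.*

*Proof.* Cusps correspond to primitive isotropic vectors $\pm\rho\in S$. If $(\rho,S)=k\mathbb Z$, then $S+\mathbb Z\rho/k$ is integral. Thus $k^2\mid d$ and $k=1$. Choose $\sigma$ with $(\rho,\sigma)=1$. Then

$$S=(\mathbb Z\rho+\mathbb Z\sigma)\oplus\mathbb Zr,\qquad r^2=-d.$$

Adding multiples of $r$ and $\rho$ to $\sigma$, we can arrange that $\sigma^2=0$ for kinds I and II, and $\sigma^2=1$ for kind III. So the pair $(S,\rho)$ is unique up to isomorphism.

The stabilizer of the cusp is an infinite discrete group of motions of a horocycle, and it contains the reflection in $r$. It is therefore infinite dihedral and lies in $W$. Hence no non-trivial element of $A$ fixes $\rho$. ∎

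A rotation in $G$ has order 2, 3, 4 or 6.

**Lemma 2.3.2.** *For $m=3$ and for $m=4$, the centres of rotations of order $m$ form at most one $G$-orbit, and they lie on mirrors.*

*Proof.* Let $\phi$ be such a rotation, $v$ a primitive fixed vector, and $K=v^\perp$. Then $K=A_2(-k)$ if $m=3$, where $A_2$ is positive definite, and $K=\langle-k,-k\rangle$ if $m=4$. Since $(1-\phi)S\subset K$, projection embeds $S/(\mathbb Zv\oplus K)$ in $(1-\phi)^{-1}K/K$. The latter group has order 3 or 2, respectively. Let $j=[S:\mathbb Zv\oplus K]$.

If $j=1$, then $k^2\mid d$, so $k=1$. Thus $S=\langle d/3\rangle\oplus A_2(-1)$ or $S=\langle d,-1,-1\rangle$.

If $j=3$, then $3\mid v^2$ and $d=k^2v^2/3$, so $k=1$ and $v^2=3d$. A glue vector has square $(d-2)/3$ modulo $\mathbb Z$, so $3\nmid d$. The two possible gluings are interchanged by $-1$ on $K$.

If $j=2$, the glue vector is $(v+x+y)/2$, where $x,y$ is the orthogonal basis of $K$. Then $k$ and $v^2$ are even and $d=(k/2)^2v^2$. So $k=2$, and the glue vector has square $(d-4)/4\notin\mathbb Z$. This case does not occur.

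Thus $d$ and $m$ determine the pair $(S,v)$. Moreover, $K$ contains a vector of square $-1$ or $-2$, whose mirror passes through the centre. ∎

### 2.4. Perpendicular mirrors

Let $F$ be the number of $G$-orbits of ordered pairs of perpendicular mirrors.

**Lemma 2.4.1.** *We have $F=f$ for kind I and $F=2g$ for kind II. For kind III we have $F=f$ if $\epsilon(e)=1$, and $F=f+2g$ if $\epsilon(e)=-1$.*

*Proof.* Let $v_1,v_2$ be primitive roots of the two mirrors, and let $v_0$ be a primitive vector orthogonal to both. Put $n_i=v_i^2$. All sign changes of the $v_i$ preserve $S$, so $S\subset\frac12\bigoplus\mathbb Zv_i$. Therefore $C=S/\bigoplus\mathbb Zv_i$ is a subspace of $\mathbb F_2^3$ with no word of weight 1, and

$$n_0n_1n_2=d\,|C|^2.$$

Two pairs of mirrors are equivalent exactly when they have the same data $(n_0,n_1,n_2,C)$. So we must count the data which define a lattice with the invariants of $S$.

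By integrality, the $n_i$ on the support of a word are even, and their sum is divisible by 4. If $C=\{000,111\}$, this gives $16\mid n_0n_1n_2$. If $|C|=4$, the inner products of the three glue vectors give $4\mid n_i$ for all $i$. In both cases $4\mid d$, which is excluded.

Thus either $C=0$, or $C$ is generated by one vector $(v_i+v_j)/2$. In the second case $n_i\equiv n_j\equiv2\pmod4$, again because $4\nmid d$. Writing $(m_0,m_1,m_2)=(a,-b,-c)$ and $\{i,j,k\}=\{0,1,2\}$, we get four possibilities.

1. $d=e$ and $C=0$. Then $(n_i)=(m_i)$ with $abc=e$.
2. $d=e$ and $C\ne0$. Then $(n_i,n_j,n_k)=(2m_i,2m_j,m_k/2)$, where $abc=2e$ and $m_k$ is the even entry.
3. $d=2e$ and $C=0$. Then $(n_i)=(m_i)$ with $abc=2e$, and the lattice is odd.
4. $d=2e$ and $C\ne0$. Then $(n_i)=(2m_i)$ with $abc=e$, and $\{i,j\}$ is arbitrary. The lattice is even exactly when $m_i\not\equiv m_j\pmod4$.

In each case the data define an integral lattice which is rationally similar to $\langle a,-b,-c\rangle$. It has the signs $\epsilon$ exactly when (1.1.1) holds.

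In case 4 we use (2.1.2). If $\epsilon(e)=-1$, all three pairs $\{i,j\}$ give odd lattices. If $\epsilon(e)=1$, one pair gives an odd lattice and two give even lattices. Adding up the cases proves the lemma. ∎

### 2.5. Proof of Theorem 1.2.1

The parabolic type was excluded in Lemma 2.3.1. By Lemmas 2.2.1 and 2.4.1,

$$
\delta=F/4+\kappa-\operatorname{area}(X)/\pi. \tag{2.5.1}
$$

The group $A$ contains no reflection, so it acts freely on the boundary of $\mathcal M$. The quotient $X=\mathcal M/A$ is a connected hyperbolic surface of finite area whose boundary is the image of the mirrors. Let $c_m$ be the number of its corners of angle $\pi/m$.

By Lemma 2.3.2, we have $c_3+c_6\le1$ and $c_4\le1$, and the interior singularities are $h$ cone points of angle $\pi$. By Lemma 2.3.1, adding $\kappa$ boundary vertices of angle 0 makes $X$ compact. Let $\chi$ be the Euler characteristic of this compact surface. The Gauss–Bonnet formula reads

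$$2\chi-h=\sum_m c_m\Big(1-\frac1m\Big)+\kappa-\frac{\operatorname{area}(X)}{\pi}.$$

A corner with even $m$ accounts for two orbits of ordered perpendicular pairs, and a corner with $m=3$ for none. So $F=2(c_2+c_4+c_6)$, and

$$
2\chi-h=\delta+\tfrac23c_3+\tfrac14c_4+\tfrac13c_6 . \tag{2.5.2}
$$

The last three terms have sum at most $11/12$. Hence $2\chi-h=\lceil\delta\rceil$.

Suppose that $A$ is finite. It is then a group of rotations about an interior point of $\mathcal M$, and it has order at most 2 by Lemma 2.3.2. So the surface is a disc and $h\le1$. This gives $\delta>0$.

Conversely, suppose that $\delta>0$. By (2.5.1), the boundary is not empty. Since $2\chi>h$, the surface is a disc and $h\le1$. Away from the cone point, if there is one, $\mathcal M\to X$ is a connected regular covering with group $A$. Therefore $A$ is trivial if $h=0$, and it is generated by a central symmetry if $h=1$. ∎

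**Remark 2.5.1.** The proof also gives the angles of $\mathcal M$. By (2.5.2), the number $\lceil\delta\rceil-\delta$ determines $c_3,c_4,c_6$, and then $c_2=F/2-c_4-c_6$. If $\delta>0$, the polygon has $(h+1)c_m$ angles $\pi/m$ and $(h+1)\kappa$ vertices at infinity.

The proof of Lemma 2.4.1 gives a matrix of $S$ and a vertex of $\mathcal M$. The tables of [N2] also print coordinates of the simple roots. We do not reprint these. Vinberg's algorithm [Vi] lists them from this vertex, and the classification does not depend on them.

## 3. Formulae and estimates for $f$ and $g$

### 3.1. Expansion in Jacobi symbols

Let $\tau=\{x,y,z\}$ run through the unordered triples of positive integers with $xyz\mid e$. For a prime $q\nmid xyz$, put

$$
\lambda_q(\tau)=\Big(\frac q{yz}\Big)+\Big(\frac q{xz}\Big)+\Big(\frac q{xy}\Big).
$$

This equals $3$ if $\left(\frac qx\right)=\left(\frac qy\right)=\left(\frac qz\right)$, and $-1$ otherwise.

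Define a weight $w(\tau)$ by the following table.

| $\tau$ | $x\equiv y\equiv z \pmod 4$ | otherwise |
|---|---|---|
| $\{1,1,1\}$ | 1 | |
| $\{1,1,z\}$ with $z>1$ | 3 | 1 |
| distinct entries | 6 | 2 |

Put $T(\tau)=w(\tau)\prod_{q\mid e/xyz}\lambda_q(\tau)$. Let $\sum'$ denote the sum over the triples with $\lambda_2(\tau)=3$, and put

$$\beta(e)=2^{2-t}{\sum}'|T(\tau)|,\qquad \gamma(e)=2^{-t}\sum|T(\tau)|.$$

**Lemma 3.1.1.** *We have*

$$
f=2^{2-t}{\sum}'T(\tau)\,\epsilon(xyz),\qquad g=2^{-t}\sum T(\tau)\,\epsilon(xyz). \tag{3.1.1}
$$

*If $e'\mid e$ has $t'$ prime factors, then $f\le3^{t-t'}\beta(e')$ and $g\le3^{t-t'}\gamma(e')$.*

*Proof.* The number of factorizations $n=abc$ which satisfy (1.1.1) at the primes of $e'$ is

$$
2^{-t'}\sum_{abc=n}\ \sum_{\substack{x\mid a,\ y\mid b,\ z\mid c\\ xyz\mid e'}}\epsilon(xyz)\Big(\frac{-bc}{x}\Big)\Big(\frac{ac}{y}\Big)\Big(\frac{ab}{z}\Big).
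$$

Fix $(x,y,z)$. Each prime $q\mid n/xyz$ can be placed in $a$, $b$ or $c$, and the sum over these choices gives the factor $\lambda_q$. The remaining symbol is $\left(\frac{-yz}{x}\right)\left(\frac{xz}{y}\right)\left(\frac{xy}{z}\right)$. By quadratic reciprocity it is $-1$ exactly when $x\not\equiv y\equiv z\pmod4$. Its sum over the orderings of $\tau$ is therefore $w(\tau)$.

Adding the counts for $n=e$ and $n=2e$ gives the further factor $1+\lambda_2$, which is 4 or 0. For $e'=e$ we obtain (3.1.1). For general $e'$, omitting conditions can only increase the count, and $|\lambda_q|\le3$ for $q\mid e/e'$. ∎

If $e$ has a prime factor $\equiv\pm3\pmod8$, the sum $\sum'$ has 5 terms for $t=3$, 15 terms for $t=4$, and 51 terms for $t=5$.

For example, for $e=105$ the triples are $\{1,1,1\}$, $\{1,1,15\}$, $\{1,1,7\}$, $\{1,1,105\}$ and $\{1,7,15\}$. They give

$$2f=27-\epsilon(15)+\epsilon(7)+(3+2)\epsilon(105),\qquad\beta(105)=17.$$

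For $e=1155$ we get $\beta=31$ from

$$
\begin{aligned}
4f={}&81+\epsilon(15)+3\epsilon(33)-3\epsilon(55)+3\epsilon(7)-(3+2)\epsilon(105)\\
&+(3-2)\epsilon(231)+(9-2)\epsilon(385)-2\epsilon(165)+(2+6+2)\epsilon(1155).
\end{aligned}
$$

### 3.2. A bound for the next prime

Put $\Pi_0(e)=\prod_{p\mid e}(p-1)/2$, so that $\Pi_0(e)\le\Pi$.

**Lemma 3.2.1.** *Let $q$ be a prime factor of $e$, and let $e'$ be the product of the smaller prime factors. If $\Pi_0(e)<3f$, then $\Pi_0(e'q)<9\beta(e')$. If $\Pi_0(e)<3g$, then $\Pi_0(e'q)<9\gamma(e')$.*

*Proof.* For $q=3$ the conclusions hold because $\beta(1)=4$ and $\gamma(1)=1$. Otherwise each prime $p>q$ has $(p-1)/2\ge3$. Then

$$3^{t-t'-1}\Pi_0(e'q)\le\Pi_0(e)<3f\le3^{t-t'+1}\beta(e').$$

The argument for $g$ is the same. ∎

## 4. Classification of reflective lattices of rank 3: proofs

By Theorem 1.2.1, we have to solve the inequality $\delta>0$. All values of $f,g,\beta,\gamma$ below are evaluations of the sums in Sect. 3.1.

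### 4.1. The possible values of $e$

If $\kappa=1$, the factorizations $(1,1,2e)$ and $(1,2e,1)$ satisfy (1.1.1). So $f\ge g+2\kappa$ always holds. It follows that for every kind

$$\delta>0\ \Longrightarrow\ \Pi_0(e)\le\Pi<3f\le3\beta(e). \tag{4.1.1}$$

We can therefore use Lemma 3.2.1 to build $e$ one prime at a time, in increasing order. Since $\beta(1)=4$, the first prime is at most 71. For $e=p$ we have

$$
f=\begin{cases}6,&p\equiv\pm3\pmod 8,\\ 6+2\epsilon_p,&p\equiv7\pmod 8,\\ 6+6\epsilon_p,&p\equiv1\pmod 8,\end{cases}
\qquad 2g=3+\Big(2+\Big(\frac{-1}p\Big)\Big)\epsilon_p. \tag{4.1.2}
$$

Thus $\beta(p)=6,8,12$ in the three cases. This leaves the 56 products of two primes in Table 2. For $e=pq$,

$$
4g=9+T_p\,\epsilon_p+T_q\,\epsilon_q+u\,\epsilon(e),\qquad T_p=\Big(2+\Big(\frac{-1}p\Big)\Big)\Big(1+2\Big(\frac qp\Big)\Big). \tag{4.1.3}
$$

Here $T_q$ is defined symmetrically, and $u=9,3,5$ when none, one or both of the primes are $\equiv3\pmod4$.

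**Table 2.** In rows 3–6, $q$ is the factor $\equiv\pm1\pmod8$.

| $e$ | $f$ | $\beta$ |
|---|---|---|
| 3·{5, 13, 29, 37, 53, 61, 101}, 5·{11, 19, 43}, 11·13 | $9+\epsilon(e)$ | 10 |
| 3·{11, 19, 43, 59, 67, 83, 107}, 5·{13, 29, 37, 53}, 11·19 | $9+3\epsilon(e)$ | 12 |
| 3·{7, 31, 79, 103}, 5·{7, 23, 47}, 7·{13, 19} | $9-\epsilon_q$ | 10 |
| 3·{23, 47, 71}, 5·31, 7·{11, 29, 37, 43} | $9+3\epsilon_q$ | 12 |
| 3·{17, 41, 89}, 5·17, 11·17 | $9-3\epsilon_q$ | 12 |
| 3·{73, 97}, 5·41, 13·17, 17·19 | $9+9\epsilon_q$ | 18 |
| 7·{17, 23, 31, 41, 47}, 17·23 | $4g$ | $\le18$ |

Table 3 continues the process until it stops. In each row, $q$ runs through all primes allowed by Lemma 3.2.1. A number reached which does not head a row allows no further prime.

**Table 3.**

| $e'$ | $q$ | $\beta(e'q)$, in increasing order of $q$ |
|---|---|---|
| 15 | 7 to 89 | 17, 17, 18, 18, 19, 19, 20, 19, 18, 20, 21, 19, 22, 17, 18, 21, 21, 20, 19, 21, 20 |
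| 21 | 11 to 59 | 18, 17, 18, 20, 19, 19, 21, 19, 18, 18, 21, 19, 20 |
| 33 | 13 to 43 | 19, 24, 21, 18, 21, 20, 21, 24, 21 |
| 35 | 11 to 29 | 19, 20, 18, 17, 21, 18 |
| 39 | 17 to 29 | 20, 17, 21, 18 |
| 51 | 19, 23 | 24, 18 |
| 55 | 13, 17 | 18, 18 |
| 57 | 23 | 18 |
| 65 | 17 | 24 |
| 77 | 13 | 19 |
| 105 | 11 to 47 | 31, 32, 31, 31, 35, 32, 32, 31, 32, 32, 32 |
| 165 | 13 to 31 | 31, 34, 32, 31, 32, 35 |
| 195 | 17, 19, 23 | 32, 31, 31 |
| 231 | 13, 17, 19 | 34, 32, 31 |
| 255 | 19 | 35 |
| 273 | 17 | 32 |
| 1155 | 13, 17, 19 | 57, 58, 57.5 |

The three numbers in the last row have $\Pi_0\ge180>3\beta$. Hence $t\le4$.

### 4.2. The case $t\le2$

For $e=1$ we have $f=4$ and $g=\Pi=\kappa=1$, so all three kinds are reflective.

For $t=1,2$, substituting (4.1.2), (4.1.3) and Table 2 into $\delta$ gives the entries of Table 1 with one or two signs. For instance, take kind I with $e=p$ and $\epsilon_p=-1$. The three cases of (4.1.2) require $(p-1)/2<18$, $12$ and $0$, respectively. The solutions are $p=3,5,11,13,19,29$ and $p=7,23$.

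### 4.3. The case $t\ge3$, $\epsilon(e)=-1$

Table 4 contains every pair $(e,\epsilon)$ with $e$ from Table 3, $\epsilon(e)=-1$ and $\Pi<3\beta(e)$. An entry is "$\Pi;\,f$". When $\Pi<3f$, it is printed in bold and followed by $g$.

**Table 4.**

| $e$ | $---$ | $-++$ | $+-+$ | $++-$ |
|---|---|---|---|---|
| 105 | **6; 10, 2** | **12; 12, 2** | **16; 12, 2** | **18; 10, 0** |
| 165 | **10; 10, 0** | **18; 14, 2** | **24; 12, 4** | **30; 14, 0** |
| 195 | **12; 12, 2** | **21; 10, 1** | **28; 16, 2** | 36; 12 |
| 231 | **15; 12, 1** | **24; 12, 2** | 36; 12 | 40; 12 |
| 255 | **16; 12, 2** | **27; 12, 3** | 36; 12 | 48; 12 |
| 273 | **18; 10, 0** | **28; 12, 0** | 42; 10 | 48; 12 |
| 285 | **18; 14, 4** | **30; 14, 0** | 40; 8 | 54; 14 |
| 345 | **22; 14, 2** | 36; 8 | 48; 8 | |
| 357 | **24; 12, 2** | **36; 16, 2** | | |
| 385 | **30; 14, 4** | 48; 8 | 54; 14 | |
| 399 | **27; 16, 3** | 40; 8 | | |
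| 429 | **30; 14, 4** | 42; 14 | | |
| 435 | **28; 16, 4** | **45; 18, 1** | | |
| 455 | **36; 16, 2** | 56; 8 | | |
| 465 | **30; 14, 4** | 48; 8 | | |
| 483 | **33; 14, 1** | 48; 8 | | |
| 555 | 36; 12 | | | |
| 561 | 40; 12 | 54; 6 | | |
| 595 | 48; 12 | | | |
| 609 | 42; 14 | | | |
| 615 | **40; 16, 4** | | | |
| 627 | 45; 6 | 60; 12 | | |
| 645 | **42; 18, 2** | | | |
| 651 | **45; 18, 3** | | | |
| 663 | 48; 16 | | | |
| 705 | 46; 14 | | | |
| 777 | 54; 14 | | | |
| 795 | **52; 20, 2** | | | |

| $e$ | $---+$ | $--+-$ | $-+--$ | $+---$ | $-+++$ |
|---|---|---|---|---|---|
| 1155 | **36; 20, 2** | **40; 20, 2** | **45; 18, 3** | 60; 12 | 72; 20 |
| 1365 | **42; 18, 4** | 48; 16 | **54; 22, 2** | 72; 16 | 84; 16 |
| 1785 | 54; 14 | 64; 12 | 72; 20 | | |
| 1995 | 60; 20 | 72; 12 | 81; 14 | | |
| 2145 | 70; 14 | 72; 20 | 90; 18 | | |
| 2415 | 72; 16 | 88; 20 | 99; 20 | | |
| 2805 | 90; 14 | 96; 24 | | | |
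| 3045 | 90; 22 | | | | |

The 39 bold entries are the solutions of kind I. The solutions of kind III are the bold entries with $\Pi<f+2g$. These are $105,195,285$ with signs $(---)$, and $105$ with signs $(-++)$.

### 4.4. The case $t\ge3$, $\epsilon(e)=1$

Here $\Pi-6\kappa\ge\Pi_0(e)$.

For kinds I and III, $\delta>0$ therefore implies $\Pi_0(e)<\beta(e)$. By Table 3, $e$ is one of $105,165,195,231,255,285,1155$. For $1155$, the condition $\Pi-4\kappa<31$ forces all signs to be negative. Then $\Pi=30$ and $f=22$, so $\delta<0$.

For kind II, $\delta>0$ implies $\Pi_0(e)<3g$, so the second part of Lemma 3.2.1 applies. By (4.1.3), $\gamma$ equals

- $4$ for $15,35,51$;
- $9/2$ for $21,33,57,77$;
- $6$ for $39,55,65$.

Of the products of three primes in Table 3, this leaves the following.

| $2\gamma$ | 16 | 17 | 18 | 19 | 21 | 24 |
|---|---|---|---|---|---|---|
| product | 231, 483 | 105, 195, 255, 345, 357, 561 | 165, 273 | 285, 385, 429, 435, 465 | 399 | 663 |

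One more application of the lemma leaves seven products of four primes. In the next table the maximum is taken over the signs with $\epsilon(e)=1$.

| $e$ | 1155 | 1365 | 1785 | 1995 | 2145 | 2415 | 2805 |
|---|---|---|---|---|---|---|---|
| $\Pi_0(e)$ | 30 | 36 | 48 | 54 | 60 | 66 | 80 |
| $\max g$ | 10 | 10 | 14 | 10 | 11 | 8 | 10 |

In each case $3g\le\Pi_0(e)$. So there is no solution with $t=4$.

For $t=3$, it remains to examine the signs with $\Pi-6\kappa<3\gamma(e)$. This also covers kinds I and III, since their six remaining values of $e$ have $\beta<3\gamma$. Table 5 lists all these cases in the form "$\Pi;\,f,g$".

**Table 5.**

| $e$ | $--+$ | $-+-$ | $+--$ | $+++$ |
|---|---|---|---|---|
| 105 | 8; 16, 4 | 9; 16, 7 | 12; 16, 4 | 24; 16, 6 |
| 165 | 12; 16, 8 | 15; 14, 3 | 20; 16, 6 | |
| 195 | 14; 14, 4 | 18; 18, 8 | 24; 12, 4 | |
| 231 | 18; 18, 6 | 20; 12, 6 | | |
| 255 | 18; 18, 4 | 24; 12, 4 | | |
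| 273 | 21; 16, 3 | 24; 16, 6 | | |
| 285 | 20; 16, 8 | 27; 10, 3 | | |
| 345 | 24; 16, 4 | | | |
| 399 | 30; 10, 0 | | | |

Four entries satisfy $\Pi<f+4\kappa$, and five satisfy $\Pi<3g+6\kappa$. They are the remaining entries of Table 1.

### 4.5. Proofs of Theorem 1.2.2 and Corollary 1.2.3

Sects. 4.1–4.4 show that Table 1 lists all solutions of $\delta>0$. The stars mark those with $\delta\le1$.

For each solution, the count in Lemma 2.4.1 is positive. This follows from $\delta>0$ if $\kappa=0$, and from the factorization $(1,1,e)$ if $\kappa=1$. So the proof of that lemma constructs a lattice with the listed invariants, and it is unique by Sect. 2.1. There are $76+21+25=122$ main lattices and $21+17=38$ non-main ones. This proves Theorem 1.2.2. ∎

For the corollary we use the standard duality, as in [N2]. For an elementary lattice $E$ and square-free $m$, the operation $E\mapsto(E^*\cap m^{-1}E)(m)$ is an involution. It preserves the automorphism group and its action on $\mathcal L$. At each $p\mid m$ it interchanges the two Jordan components.

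If $E$ is primitive of rank 3, take for $m$ the product of the primes with $p^2\mid\det E$. The resulting lattice has square-free determinant divisible by $m$, and Theorem 1.2.2 applies. ∎

**Remark 4.5.1.** Every main lattice in Table 1 has $d\le1365$ and $h\le1$, which gives [N3, Theorem 5.1.1].

The two examples treated by Vinberg's algorithm in [N3, Sect. 5.1] are now immediate. The lattice with $(d,\eta)=(114,2)$ has $g=4$, $\kappa=1$ and $\Pi=20$, so $\delta=-1/3$. Every main lattice with $d=3990$ has $g\le10$ and $\Pi\ge54$, so $\delta<0$.

**Remark 4.5.2.** The tables were computed by hand from (3.1.1), without using the tables of [N2], and have not been compared with those entry by entry. The totals 122 and 38 agree with Nikulin's. So does the division of the 97 lattices of odd determinant into 76 and 21 in [N3, Sect. 5.2].
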